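\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\bB}{\mathbf B}
\newcommand{\Mt}{\tilde M}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Cl}{\mathrm{B}}
\newcommand{\vt}{\mathbin{\overline\otimes}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Tr}{Tr}
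\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Non-unitary flat bundles and ${\rm II}_1$-factors]{Non-unitary flat bundles, ${\rm II}_1$-factors and $K$-theory with $\C/\Z$-coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha:\pi_1(M)\to \GL_n(\C)$ be an arbitrary representation of the fundamental group of a compact manifold, and $E_\alpha$ its flat bundle. We express the Atiyah--Patodi--Singer class of $\alpha$ in $K^1(M;\C/\Z)$ through two explicit trivializations of $E_\alpha\otimes B$, where $B$ is a ${\rm II}_1$-factor. This removes the unitarity hypothesis from a theorem of Antonini, Azzali and Skandalis. Along the way we answer their question on the explicit trivialization of flat ${\rm II}_1$-bundles. We also show that the imaginary part of the class is the only obstruction to trivializing $E_\alpha$ in the algebraic $K$-theory of a suitable ${\rm II}_1$-factor $\bB$. In particular, $K_p^{\rm alg}(\C)\to K_p^{\rm alg}(\bB)$ is zero for even $p>0$, and has the same kernel as the Borel regulator for odd $p$.
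\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A flat complex vector bundle $E_\alpha$ on a compact manifold $M$, with holonomy $\alpha:\Gamma\to \GL_n(\C)$, has a secondary invariant $[\alpha]_{APS}\in K^1(M;\C/\Z)$. It was introduced by Atiyah, Patodi and Singer \cite{APS} in order to compute rho invariants modulo $\Z$. Its real part lies in $K^1(M;\R/\Z)$. Its imaginary part consists of the Borel classes of $\alpha$, which vanish when $\alpha$ is unitary. The definition corrects a torsion class by a Chern--Simons form, and it is suggested in \cite{APS} that von Neumann algebras should give a direct description.

For unitary $\alpha$ such a description was found by Antonini, Azzali and Skandalis \cite{AAS1}; see also Basu \cite{Ba}. They construct a flat bundle $\cE$ whose fibre is a ${\rm II}_1$-factor $B$, and a flat isomorphism $E_\alpha\otimes\cE\simeq\C^n\otimes\cE$. Chern--Weil theory shows that $\cE$ can be taken to be trivial. The resulting trivialization of $E_\alpha\otimes B$ represents $[\alpha]_{APS}$ in the relative $K$-theory of $\C\to B$, with no correction term. The construction has been extended to $K$-theoretically free and proper algebras \cite{AAS2}, put in a universal equivariant form by Mohsen \cite{Mo}, and applied to secondary pairings by Willett \cite{Wi}.

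The constructions of \cite{AAS1,AAS2,Mo} are for unitary representations, and their starting point fails in general. Mohsen observes that the flat isomorphism forces the imaginary part to vanish. Even this condition is not sufficient. If $\alpha(\gamma)\otimes u_\gamma$ is conjugate to $1\otimes u_\gamma$ in a Banach algebra, then $\alpha(\gamma)$ has spectral radius one, which excludes the holonomy $\diag(2,1/2)$ on the circle. For non-unitary bundles, descriptions are available by other means, namely multiplicative $K$-theory, Schatten ideals and homotopy theory \cite{Ka,CK,JW}.

\medskip
Our main result (Theorem \ref{main}) is a von Neumann description of $[\alpha]_{APS}$ for \emph{every} $\alpha$. Put $G=\GL_n(\C)$. The construction has three steps.
\begin{enumerate}
\item We replace the compact group used in \cite{AAS1} by $G/\Lambda$, where $\Lambda$ is a cocompact lattice whose own flat bundle has a trivialization $t$. If $\cE$ is the flat bundle with fibre $L^\infty(G/\Lambda)\rtimes\Gamma$, then $t$ gives an isomorphism $E_\alpha\otimes\cE\simeq\C^n\otimes\cE$, in general not flat.
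\item We trivialize $\cE$ by an explicit formula in a larger factor $B$. Such a trivialization is asked for in \cite[Remark 4.2]{AAS1}. We obtain $w:E_\alpha\otimes B\to\C^n\otimes B$.
\item The representation $(\alpha^*)^{-1}$ has the same underlying bundle, and so gives a second trivialization $w^\dagger$. The choice of $(\Lambda,t)$ affects $w$ and $w^\dagger$ in opposite ways.
\end{enumerate}
With coefficients in the factor $M_2(B)$, we prove that
$$
\re[\alpha]_{APS}=\big[(E_\alpha,\C^n,\diag(w,w^\dagger))\big],\qquad
\im[\alpha]_{APS}=\big[\diag(w^\dagger w^{-1},1)\big].
$$
The first formula holds for all choices, and its right hand side is constructed without differential forms. The second requires a normalization of $t$. This normalization uses a Chern--Simons class, but it is made once for each $n$, independently of $M$ and $\alpha$. For unitary $\alpha$ one can take $w^\dagger=w$, and we recover the description of \cite{AAS1}.

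\medskip
We then determine exactly when the trivialization can be obtained by flat means, provided flat isomorphisms are replaced by homotopies in Quillen's space $\Cl\GL(B)^+$. We call these concordances. There is a ${\rm II}_1$-factor $\bB$ over which two flat bundles of the same rank are concordant \emph{if and only if} their classes have the same imaginary part, and every concordance then represents the difference of the two classes (Theorem \ref{conc}). This characterizes equality of the full $\C/\Z$-classes without any normalization. It also computes the kernel of $K_p^{\rm alg}(\C)\to K_p^{\rm alg}(\bB)$ for all $p\ge1$; the case $p=1$ goes back to Fack and de la Harpe \cite{FH}. For unitary bundles we show that any ${\rm II}_1$-factor can be used, including the hyperfinite one. We do not know whether this is so for non-unitary bundles, and we do not treat the bivariant setting of \cite{AAS2}.

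Averaging over $G/\Lambda$ is the smearing technique of Thurston \cite{Th}. The use of acyclic groups in connection with the $L^2$-index theorem is due to Chatterji and Mislin \cite{CM}. Lemma \ref{law} is close in spirit to the trace maps and homology computations of scissors congruence $K$-theory \cite{BGMMZ,KLMMS}.

\section{Preliminaries}

Throughout, $M$ is a compact connected smooth manifold, $\Mt$ its universal cover and $\Gamma=\pi_1(M)$. We allow a boundary, so that every finite connected complex occurs up to homotopy.

A \emph{tracial algebra} is a von Neumann algebra with a faithful normal tracial state $\tau$. Inclusions are unital and preserve $\tau$. The hyperfinite ${\rm II}_1$-factor is denoted by $\cR$. Every tracial algebra lies in a ${\rm II}_1$-factor, for instance its free product with $\cR$.

\subsection{$K$-theory with coefficients}
We recall the models of \cite[Sections 2.3 and 3]{AAS1}. Let $B$ be a ${\rm II}_1$-factor. The Chern character $\Ch_\tau$ identifies $K^1(M;\R)=K_1(C(M)\otimes B)$ with $H^{odd}(M;\R)$. The group $K^1(M;\R/\Z)$ is the relative $K_0$-group of $C(M)\to C(M)\otimes B$. Its cycles are triples $(E,F,w)$, where $E,F$ are vector bundles and $w:E\otimes B\to F\otimes B$ is an isomorphism. Composition of isomorphisms corresponds to addition of classes. Enlarging $B$ changes neither group.

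We have $K^1(M;\C/\Z)=K^1(M;\R/\Z)\oplus iK^1(M;\R)$. The change of coefficients
$$j:H^{odd}(M;\C)\to K^1(M;\C/\Z)$$
is the identity on imaginary parts. On real parts it sends $\Ch_\tau(a)$ to $[(\C^N,\C^N,a)]$, for $a:M\to\GL_N(B)$.

\subsection{Chern--Simons classes}\label{CS}
Let $B$ be a tracial algebra. An isomorphism between the flat bundles with holonomies $\rho,\rho':\Gamma\to\GL_N(B)$ is a norm continuous map
$$w:\Mt\to\GL_N(B),\qquad w(\gamma x)=\rho'(\gamma)w(x)\rho(\gamma)^{-1}.$$
It is flat when it is constant. After a small homotopy we may assume that $w$ is smooth. The form
\begin{equation}\label{sigma}
\sigma_w=\sum_{k\ge0}\frac{(-1)^kk!}{(2k+1)!\,(2\pi i)^{k+1}}\,(\Tr\otimes\tau)\big((w^{-1}dw)^{2k+1}\big)
\end{equation}
descends to $M$. It is the Chern--Simons form comparing the two flat connections, and it is closed. Write $\cs(w)\in H^{odd}(M;\C)$ for its class. We use the following standard properties (see \cite[Section 3.5]{AAS1} and \cite[Section 1]{Mo}).
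\begin{itemize}
\item[(a)] The class $\cs(w)$ is homotopy invariant, and $\cs(w'w)=\cs(w')+\cs(w)$.
\item[(b)] If $w$ is an automorphism, then $\cs(w)=\Ch_\tau(w)$.
\item[(c)] If $E$ is a flat vector bundle of rank $n$, then $\cs(1_E\otimes w)=n\cs(w)$.
\item[(d)] The map $(w^*)^{-1}$ is an isomorphism between the bundles with holonomies $(\rho^*)^{-1}$ and $(\rho'^*)^{-1}$, and $\cs((w^*)^{-1})=\overline{\cs(w)}$.
\end{itemize}
Two isomorphisms $w_1,w_2:E\otimes B\to F\otimes B$ give an isomorphism $\diag(w_1,w_2)$ from $E\otimes M_2(B)$ to $F\otimes M_2(B)$. The coefficient algebra $M_2(B)$ carries its tracial \emph{state}, so for flat $E,F$ we have
\begin{equation}\label{mean}
\cs(\diag(w_1,w_2))=\tfrac12\big(\cs(w_1)+\cs(w_2)\big).
\end{equation}

\subsection{The Atiyah--Patodi--Singer class}
Let $E=E_\alpha$ be flat of rank $n$. Some multiple of $E$ is trivial, so there is an isomorphism $w_0:E\otimes M_k(\C)\to\C^n\otimes M_k(\C)$. With the conventions of \cite[Section 5]{AAS1}, the class of \cite{APS} is
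$$[E]_{APS}=[\alpha]_{APS}=[(E,\C^n,w_0)]-j(\cs(w_0)).$$

\begin{lem}\label{APS}
Let $E,E'$ be flat vector bundles, $B$ a ${\rm II}_1$-factor and $w:E\otimes B\to E'\otimes B$ an isomorphism. Then
$[E]_{APS}-[E']_{APS}=[(E,E',w)]-j(\cs(w))$.
\end{lem}

\begin{proof}
The right hand side is additive under composition by (a), and vanishes on automorphisms of $\C^n\otimes B$ by (b). Choose $w_0,w_0'$ for $E,E'$ with the same $k$, embed $M_k(\C)$ in $B$, and apply this to $w_0'ww_0^{-1}$.
\end{proof}

\subsection{Borel classes}\label{Borel}
Let $S=U_n\backslash G$ be the symmetric space of $G$, with right translations $r_g$. The automorphism $\theta(g)=(g^*)^{-1}$ fixes $U_n$ pointwise and thus acts on $S$. It preserves the space of $G$-invariant forms, and its derivative at the base point is $-1$. Hence
\begin{equation}\label{sign}
\theta^*\omega=(-1)^p\omega\qquad\text{for every $G$-invariant $p$-form $\omega$ on $S$.}
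\end{equation}
In particular, invariant forms are closed.

A Hermitian metric on $E=E_\alpha$ is a smooth map $m:\Mt\to S$ with $m(\gamma x)=m(x)\alpha(\gamma)^{-1}$. Let $E^\dagger$ be the flat bundle with holonomy $\theta\circ\alpha$. Then $\theta\circ m$ is a metric on $E^\dagger$, and $h(x)=m(x)^*m(x)$ is an isomorphism $E\to E^\dagger$.

If $w:E\otimes B\to\C^n\otimes B$ is an isomorphism, the automorphism $(w^*)^{-1}hw^{-1}$ is positive, hence homotopic to the identity. By (a) and (d),
\begin{equation}\label{csh}
\cs(h)=\cs(w)-\overline{\cs(w)}.
\end{equation}
Lemma \ref{APS} now gives
\begin{equation}\label{bE}
b(E):=\im[E]_{APS}=-\im\cs(w)=\tfrac i2\cs(h).
\end{equation}
The components of $b(E)$ are nonzero multiples of the classes $[\Tr(h^{-1}dh)^{2k+1}]$. These are the Borel classes of $E$.

By van Est's theorem, the continuous cohomology $H^*_c(G;\R)$ is the algebra of invariant forms on $S$. It is the exterior algebra on the Borel forms of degrees $1,3,\dots,2n-1$, and the map $H_c^*(G;\R)\to H^*(M;\R)$ induced by the holonomy is $\omega\mapsto[m^*\omega]$ (see \cite{Du,BG}). Therefore $b(E)$ determines this map.

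\section{Explicit trivialization of flat von Neumann bundles}

A unitary flat bundle whose fibre is a ${\rm II}_1$-factor is trivial in $K$-theory. This is a form of Atiyah's $L^2$-index theorem; see \cite[Section 4]{AAS1}, and \cite{KP} for general compact spaces. We now construct an actual trivialization. We use the fact that the regular representation absorbs any other one inside a larger tracial algebra, as in \cite{AAS2,Mo}, and combine it with a gluing formula.

\begin{prop}\label{triv}
Let $\Gamma$ be a countable group, $\tilde X\to X$ a principal $\Gamma$-bundle over a compact Hausdorff space, $B$ a tracial algebra and $u:\Gamma\to U(B)$ a homomorphism. There are a ${\rm II}_1$-factor $B_1\supset B$ and a norm continuous map $\psi:\tilde X\to U(B_1)$ such that $\psi(\gamma x)=u_\gamma\psi(x)$.
\end{prop}

\begin{proof}
Let $X$ be covered by open sets $O_1,\dots,O_r$ over which $\tilde X$ is trivial. We argue by induction on $r$, for all $X$, $B$ and $u$ at once. If $r=1$, take $\psi=1$ on a section and extend by equivariance.

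For $r>1$, choose a continuous function $f:X\to\R$ equal to $2$ outside $O_1\cup\dots\cup O_{r-1}$ and to $-1$ outside $O_r$. Put $X_0=\{f\le1\}$ and $X_1=\{f\ge0\}$. Let $\lambda:\Gamma\to U(L\Gamma)$ be the regular representation. The induction hypothesis on $X_0$ and the inclusion $X_1\subset O_r$ provide a tracial algebra $C\supset L\Gamma$ and continuous maps
$$\varphi_i:\tilde X_i\to U(C),\qquad \varphi_i(\gamma x)=\lambda_\gamma\varphi_i(x)\qquad(i=0,1).$$

Let $Q=(C\vt C)\rtimes\Z/2$, where the flip is implemented by the self-adjoint unitary $\Sigma$. For $c\in C$ write $c'=c\otimes1$ and $c''=1\otimes c$. The formulas
$$\lambda_\gamma\otimes c\mapsto\lambda_\gamma'c''\qquad\text{and}\qquad \lambda_\gamma\otimes c\mapsto u_\gamma\lambda'_\gamma c''$$
both preserve the trace, because $\tau(\lambda_\gamma)=0$ for $\gamma\ne1$. They therefore define two embeddings of $L\Gamma\vt C$ in $B\vt Q$. The corresponding HNN extension \cite[Section 3]{FV} is a tracial algebra containing $B\vt Q$ and a unitary $s$ with
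$$s\lambda'_\gamma s^*=u_\gamma\lambda'_\gamma,\qquad sc''s^*=c''.$$
Let $B_1$ be a ${\rm II}_1$-factor containing it.

On $\tilde X_i$ put $\psi_i=(\varphi_i')^*s\,\varphi_i'$. Since $u_\gamma$ commutes with $Q$ and $(\lambda_\gamma')^*s\lambda'_\gamma=u_\gamma s$, we have $\psi_i(\gamma x)=u_\gamma\psi_i(x)$. On $\tilde X_0\cap\tilde X_1$ the map $a=\varphi_0^*\varphi_1$ is $\Gamma$-invariant, and
$$(a'')^*\psi_0\,a''=\psi_0,\qquad (a')^*\psi_0\,a'=\psi_1.$$
The unitaries $F_y=\exp(i\pi y(1-\Sigma)/2)$ join $F_0=1$ to $F_1=\Sigma$ in $Q$. Hence $d(x)=F_{f(x)}a(x)''F_{f(x)}^*$ is $\Gamma$-invariant, commutes with $u(\Gamma)$, and equals $a''$ where $f=0$ and $a'$ where $f=1$. The required map is
$$\psi=\begin{cases}\psi_0&\text{where } f\le0,\\ d^*\psi_0\,d&\text{where }0\le f\le1,\\ \psi_1&\text{where }f\ge1.\end{cases}$$
It is continuous because the three formulas agree on the overlaps.
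\end{proof}

\section{The class in $K^1(M;\C/\Z)$ of a representation $\alpha:\Gamma\to\GL_n(\C)$}

\subsection{Models}

\begin{dfn}
A \emph{model} is a pair $(\Lambda,t)$, where $\Lambda\subset G$ is a torsion free cocompact lattice and $t:S\to\GL_n(\cR)$ is a smooth map with $t(p\lambda)=t(p)\lambda$ for all $p\in S$ and $\lambda\in\Lambda$.
\end{dfn}

Thus $t$ trivializes, with coefficients in $\cR$, the tautological flat bundle on the closed manifold $Y=S/\Lambda$. We say that the model is \emph{normalized} if $\re\cs(t)=\im\cs(t)$ in $H^{odd}(Y;\R)$.

\begin{lem}\label{models}
Normalized models exist for every $n$.
\end{lem}

\begin{proof}
The group $\mathrm{SL}_n(\C)$ has a torsion free cocompact lattice \cite{Bo}. Its product with the scalars $e^{2\pi\Z}$ is such a lattice $\Lambda$ in $G$. By Deligne and Sullivan \cite{DS}, a flat complex vector bundle on a compact polyhedron becomes trivial on a finite cover. Passing to a subgroup of finite index, we get a model, in which $t$ even takes values in $G$.

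Every class $x\in H^{odd}(Y;\R)$ equals $\Ch_\tau(a)$ for some smooth $a:Y\to U(\cR)$. Indeed, write $x=\sum x_i\Ch(a_i)$ with $x_i\ge0$ and $a_i:Y\to U_\ell$. If $q\in\cR$ is a projection, the map $a_i^N\otimes q+1\otimes(1-q)$, with values in $M_\ell(\C)\otimes\cR\simeq\cR$, has Chern character $N\tau(q)\ell^{-1}\Ch(a_i)$. Choose $N$ and $q$ to make this coefficient $x_i$, and take the product over $i$.

For $x=\im\cs(t)-\re\cs(t)$, the model $(\Lambda,(a\oplus1_{n-1})t)$ is normalized.
\end{proof}

For example, when $n=1$ a normalized model is $\Lambda=e^{2\pi\Z}$, $t(U_1g)=|g|^{1-i}$.

Put $Z=G/\Lambda$ and let $\mu$ be its $G$-invariant probability measure. For a $\Lambda$-invariant form $\omega$ on $S$, the form $r_g^*\omega$ depends only on $g\Lambda$, and
$$\Av\omega=\int_Z r_g^*\omega\;d\mu(g\Lambda)$$
is $G$-invariant. The operator $\Av$ commutes with $d$ and with complex conjugation. Since invariant forms are closed, it vanishes on the exact forms of $Y$. Consequently
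\begin{equation}\label{norm}
\re\Av\sigma_t=\im\Av\sigma_t\qquad\text{if the model is normalized.}
\end{equation}

\subsection{The construction}
Fix a model $(\Lambda,t)$, a representation $\alpha:\Gamma\to G$ and a metric $m$ on $E=E_\alpha$. Let $\Gamma$ act on $Z$ through $\alpha$, and let $u_\gamma$ be the canonical unitaries of the tracial algebra
$$B_0=(L^\infty(Z,\mu)\rtimes\Gamma)\vt\cR.$$
For $x\in\Mt$ define $v(x)\in\GL_n(C(Z)\otimes\cR)\subset\GL_n(B_0)$ by
\begin{equation}\label{v}
v(x)(g\Lambda)=t(m(x)g)\,g^{-1}.
\end{equation}
The right hand side is unchanged when $g$ is replaced by $g\lambda$, and $v$ is smooth in norm because $Z$ is compact. By Proposition \ref{triv} there are a ${\rm II}_1$-factor $B\supset B_0$ and a map $\psi:\Mt\to U(B)$, which we may take smooth, with $\psi(\gamma x)=u_\gamma\psi(x)$. Put
\begin{equation}\label{w}
w(x)=(1\otimes\psi(x))^{-1}\,v(x)\,(1\otimes\psi(x)).
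\end{equation}

\begin{prop}\label{csw}
The map $w$ is an isomorphism $E\otimes B\to\C^n\otimes B$, and $\cs(w)=[m^*\Av\sigma_t]$.
\end{prop}

\begin{proof}
Formula \eqref{v} gives $v(\gamma x)(\alpha(\gamma)z)=v(x)(z)\,\alpha(\gamma)^{-1}$ for $z\in Z$, that is,
$$v(\gamma x)=(1\otimes u_\gamma)\,v(x)\,(\alpha(\gamma)\otimes u_\gamma)^{-1}.$$
So $w$ is a composition of three isomorphisms between flat bundles, whose successive holonomies are $\alpha\otimes1$, $\alpha\otimes u$, $1\otimes u$ and $1$. By (a) and (c) of Section \ref{CS},
$$\cs(w)=-n\cs(\psi)+\cs(v)+n\cs(\psi)=\cs(v).$$
The value of $v^{-1}dv$ at $g\Lambda$ is $g\,\big((r_g\circ m)^*(t^{-1}dt)\big)\,g^{-1}$. The trace of $B$ restricts on $C(Z)\otimes\cR$ to $\int_Z\tau\,d\mu$. Hence \eqref{sigma} yields
$$\sigma_v=\int_Z m^*r_g^*\sigma_t\;d\mu(g\Lambda)=m^*\Av\sigma_t.\qedhere$$
\end{proof}

Now apply the same construction, \emph{with the same model}, to $E^\dagger$ and the metric $\theta\circ m$. After enlarging $B$ we obtain $w':E^\dagger\otimes B\to\C^n\otimes B$. Put
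$$w^\dagger=w'\circ h:E\otimes B\to\C^n\otimes B.$$

\begin{dfn}
With coefficients in the ${\rm II}_1$-factor $M_2(B)$, define
\begin{align*}
[\alpha]_{\re}&=\big[(E,\C^n,\diag(w,w^\dagger))\big]\in K^1(M;\R/\Z),\\
[\alpha]_{\im}&=\big[\diag(w^\dagger w^{-1},1)\big]\in K^1(M;\R).
\end{align*}
\end{dfn}

\begin{theorem}\label{main}
Let $\alpha:\Gamma\to\GL_n(\C)$ be any representation.
\begin{itemize}
\item[a)] Up to stable homotopy and enlargement of the factor, the trivialization $\diag(w,w^\dagger)$ does not depend on the model, the metric, or the maps $\psi$. One has $[\alpha]_{\re}=\re[\alpha]_{APS}$.
\item[b)] For every normalized model,
$$[\alpha]_{\re}+i[\alpha]_{\im}=[\alpha]_{APS}\quad\text{in } K^1(M;\C/\Z).$$
\end{itemize}
\end{theorem}

\begin{proof}
The form $\Av\sigma_t$ is invariant and odd. Proposition \ref{csw} and \eqref{sign} give
$$\cs(w')=[m^*\theta^*\Av\sigma_t]=-\cs(w).$$
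Together with \eqref{csh}, this shows that
\begin{equation}\label{key}
\cs(w^\dagger)=\cs(w')+\cs(h)=-\overline{\cs(w)}.
\end{equation}

a) By \eqref{mean}, \eqref{key} and \eqref{bE},
$$\cs(\diag(w,w^\dagger))=i\im\cs(w)=-i\,b(E).$$
This class involves none of the choices. Two sets of choices therefore give trivializations which differ, in a common factor, by an automorphism with zero Chern character. Such an automorphism is stably homotopic to the identity. Moreover, Lemma \ref{APS} gives $[\alpha]_{APS}=[\alpha]_{\re}+i\,b(E)$.

b) By \eqref{mean} and \eqref{key}, the Chern character of $[\alpha]_{\im}$ is $-\re\cs(w)$. By \eqref{norm} and Proposition \ref{csw} this equals $-\im\cs(w)$, which is $b(E)$.
\end{proof}

\begin{rem}
If $\alpha$ is unitary, take for $m$ the constant map at the base point. Then $v$ is constant, hence a flat isomorphism. Also $E^\dagger=E$ and $h=1$, so we may take $w^\dagger=w$. Theorem \ref{main} then reduces to the description of \cite[Definition 5.3 and Corollary 5.5]{AAS1}.
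\end{rem}

\section{Flat concordance and the imaginary part}

\subsection{Concordances}
In this section, classifying spaces are those of \emph{discrete} groups unless otherwise stated. Let $B$ be a ${\rm II}_1$-factor and $\GL(B)=\bigcup_N\GL_N(B)$. Quillen's space $\Cl\GL(B)^+$ is a connected $H$-space with homotopy groups $K_p^{\rm alg}(B)$, $p\geq1$. The inclusion $\Cl\GL(B)\subset\Cl\GL(B)^+$ is an integral homology isomorphism \cite[Chapter IV]{We}. We use the following consequence of obstruction theory.
\begin{itemize}
\item[(H)] If $A\to A'$ is an integral homology isomorphism of connected complexes and $T$ is a connected $H$-space, then $[A',T]\to[A,T]$ is bijective.
\end{itemize}
In particular, the map from $\Cl\GL(B)$ to the classifying space of $\GL(B)$ with its norm topology extends to $\Cl\GL(B)^+$. We fix an extension. The universal flat bundle thus extends to a stable topological $B$-bundle on $\Cl\GL(B)^+$.

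\begin{dfn}
Let $E,E'$ be flat vector bundles of the same rank on $M$. A \emph{concordance over $B$} between them is a homotopy $H:M\times[0,1]\to\Cl\GL(B)^+$ between the classifying maps of the flat bundles $E\otimes B$ and $E'\otimes B$.
\end{dfn}

Pulling back the universal bundle by $H$, we get for some $\ell$ an isomorphism
$$w_H:(E\oplus\C^\ell)\otimes B\to(E'\oplus\C^\ell)\otimes B.$$
We denote the class of the corresponding triple by $[(E,E',w_H)]$.

\begin{lem}\label{cs0}
For every concordance $H$ we have $\cs(w_H)=0$.
\end{lem}

\begin{proof}
Let $(A,A_0)$ be a pair of finite complexes, and consider a $B$-bundle on $A$ with a flat structure over $A_0$. Thicken the pair to a pair of manifolds and extend the flat connection to a connection on the whole bundle. The positive degree part of the Chern form vanishes on $A_0$, and defines a natural class in $H^{even}(A,A_0;\C)$. For the bundle pulled back by $H$ to $M\times([0,1],\{0,1\})$, integration over $[0,1]$ takes this class to $\pm\cs(w_H)$.

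The map $H$ factors through a finite subpair $(A,A_0)$ of $(\Cl\GL(B)^+,\Cl\GL(B))$. The latter pair has no homology, and the homology of $M$ is finitely generated. After enlarging $(A,A_0)$, the map induced by $H$ into $H_*(A,A_0;\C)$ is therefore zero. So is the dual map in cohomology, and the lemma follows by naturality.
\end{proof}

\subsection{An acyclic group}
Let $\Omega=[0,1]^\N$ with Lebesgue measure; null sets are ignored. Let $\cA$ be the union over $k$ of the groups of measure preserving automorphisms of $[0,1]^k$, each acting on the first $k$ coordinates of $\Omega$. We regard $\cA$ as a discrete group, and fix a ${\rm II}_1$-factor
$$\bB\supset L^\infty(\Omega)\rtimes\cA.$$
Its predual is not separable. The canonical unitaries are denoted by $u_a$, $a\in\cA$.

\begin{lem}\label{acyclic}
The group $\cA$ has the integral homology of a point.
\end{lem}

\begin{proof}
We use the criterion of Varadarajan and Berrick \cite{Va,Be}. It suffices to find, for each finitely generated subgroup $L\subset\cA$, a homomorphism $\chi:L\to\cA$ whose image commutes with $L$, such that $l\mapsto l\chi(l)$ is conjugate to $\chi$ in $\cA$.

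Suppose that $L$ acts on $I=[0,1]^k$. Identify the $(k+1)$-st factor of $\Omega$ with the measure space $I^\N$, and let $\chi$ be the diagonal action on this factor. Both $l\mapsto l\chi(l)$ and $\chi$ are actions on $[0,1]^{k+2}$. Each is isomorphic to the product of the diagonal action on $I^\N$ with the trivial action on $[0,1]$. Hence they are conjugate.
\end{proof}

Let $\Lambda\subset G$ be a torsion free cocompact lattice. Let $\cF$ be the group of measurable maps $\Omega\to\Lambda$ which take finitely many values and depend on finitely many coordinates. The group $\cA$ acts by $a\cdot f=f\circ a^{-1}$, and $fa\mapsto f\,(1\otimes u_a)$ embeds
$$W=\cF\rtimes\cA$$
in $\GL_n(\bB)$.

We regard $\Cl\Lambda$ as the simplicial set with $p$-simplices $\Lambda^p$. Let $P$ be the simplicial set whose $p$-simplices are the finitely supported probability measures on $\Lambda^p$, with faces and degeneracies given by push-forward. Define a simplicial map $\pi:\Cl W\to P$ by sending $(f_1a_1,\dots,f_pa_p)$ to the law of
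\begin{equation}\label{tuple}
(f_1,\ a_1\cdot f_2,\ \dots,\ (a_1\cdots a_{p-1})\cdot f_p):\Omega\to\Lambda^p.
\end{equation}

\begin{lem}\label{law}
The map $\pi$ is an integral homology isomorphism.
\end{lem}

\begin{proof}
Consider the bisimplicial set $(p,q)\mapsto\cF^p\times\cA^q$ whose $p$-th row is the homotopy quotient of $\cF^p$ by $\cA$. Recording \eqref{tuple} together with $(a_1,\dots,a_p)$ identifies $\Cl W$ with its diagonal. It is thus enough to show that the law map from the $p$-th row to the discrete set $P_p$ is a homology isomorphism for each $p$.

Nonatomic standard measure spaces of equal mass are isomorphic. So the law map identifies the set of $\cA$-orbits in $\cF^p$ with $P_p$. For the same reason, the stabilizer of an element of $\cF^p$ is a finite product of copies of $\cA$, one for each level set of positive measure. By Lemma \ref{acyclic}, all stabilizers are acyclic.
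\end{proof}

Let $V$ be the simplicial real vector space for which $V_p$ is the quotient of $\R[\Lambda^p]$ by the line through $(1,\dots,1)$. By the Dold--Kan correspondence,
\begin{equation}\label{EM}
V\simeq\prod_{p\ge1}K(H_p(\Lambda;\R),p).
\end{equation}
The homology of $\Lambda$ is finite dimensional, since $\Cl\Lambda\simeq S/\Lambda$.

\begin{lem}\label{PV}
The natural map $P\to V$ is a weak equivalence.
\end{lem}

\begin{proof}
For $0<r\le\infty$, let $V^r\subset V$ consist of the elements whose coefficients are nonnegative with sum at most $r$. These simplicial subsets have a single vertex, and $P$ maps isomorphically onto $V^1$.

We first use Eckmann's argument for spaces with a mean \cite{Ec}. Let $\delta:V^1\to V^1$ be multiplication by $1/2$. The map $(x,y)\mapsto(x+y)/2$ restricts to $\delta$ on each axis of $V^1\times V^1$, and to the identity on the diagonal. In every homotopy group, written multiplicatively, we therefore have $x=\delta_*(x)^2=\delta_*(x^2)$. So $\delta_*$ is bijective. Rescaling identifies each inclusion $V^r\subset V^{2r}$ with $\delta$. Hence $V^1\subset V^\infty$ is a weak equivalence.

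Next, $V_p^\infty$ is a commutative cancellative monoid with group completion $V_p$. The order which it defines on $V_p$ is directed. By Quillen's Theorem A, the map $\Cl V_p^\infty\to\Cl V_p$ is a weak equivalence for each $p$, and thus so is $\Cl V^\infty\to\Cl V$. A connected simplicial monoid is weakly equivalent to the loop space of its classifying space. Taking loop spaces, we find that $V^\infty\subset V$ is a weak equivalence.
\end{proof}

\subsection{Construction of concordances}
Let $e:\Cl G\to\Cl\GL(\bB)^+$ be induced by $g\mapsto g\otimes1$.

\begin{prop}\label{suff}
Let $X$ be a connected complex. If $\phi,\phi':X\to\Cl G$ induce the same map $H_c^*(G;\R)\to H^*(X;\R)$, then $e\phi$ and $e\phi'$ are homotopic.
\end{prop}

\begin{proof}
Identify $(Z,\mu)$ with the first factor of $\Omega$. The action on $Z$ gives a homomorphism $G\to\cA$, $g\mapsto a_g$.

The homomorphism $(g,a)\mapsto g\otimes u_a$ induces a map $\Cl(G\times\cA)\to\Cl\GL(\bB)^+$. By Lemma \ref{acyclic} and (H), this map factors up to homotopy through the projection onto $\Cl G$. Its restrictions along $g\mapsto(g,1)$ and $g\mapsto(g,a_g)$ are therefore homotopic. In other words, $e$ is homotopic to the map induced by $g\mapsto g\otimes u_{a_g}$.

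Choose a Borel section $s:Z\to G$ with relatively compact image, and view it as an element of $\GL_n(L^\infty(\Omega))$. Then
$$s^{-1}(g\otimes u_{a_g})\,s=f_g\,(1\otimes u_{a_g}),\qquad f_g(z)=s(z)^{-1}g\,s(g^{-1}z)\in\Lambda.$$
As $g$ ranges over a compact set, the maps $f_g$ take their values in a fixed finite subset of $\Lambda$. In particular $f_g\in\cF$, and $\rho(g)=f_ga_g$ defines a homomorphism $G\to W$. Conjugation does not change the free homotopy class of a map of classifying spaces. Hence $e$ factors up to homotopy through $\Cl\rho:\Cl G\to\Cl W$. By Lemmas \ref{law} and \ref{PV} and by (H), it factors up to homotopy through
$$\kappa:\Cl G\xrightarrow{\ \Cl\rho\ }\Cl W\xrightarrow{\ \pi\ }P\longrightarrow V.$$

It remains to show that $\kappa\phi\simeq\kappa\phi'$. A normalized $p$-cocycle $c:\Lambda^p\to\R$, $p\geq 1$, extends linearly to a cocycle on the simplicial set $V$. Under \eqref{EM}, the classes of these cocycles are the coordinates of the fundamental classes. A map into $V$ is therefore determined up to homotopy by their pull-backs. The pull-back of $c$ by $\kappa$ is
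$$(g_1,\dots,g_p)\longmapsto\int_Zc\big(f_{g_1}(z),\,f_{g_2}(g_1^{-1}z),\,\dots,\,f_{g_p}((g_1\cdots g_{p-1})^{-1}z)\big)\,d\mu(z).$$
The integrand is bounded, locally uniformly in $(g_1,\dots,g_p)$. It depends continuously in measure on these variables, because $G$ acts continuously on $L^1(Z)$. So this is a continuous cocycle of $G$. By hypothesis, $\phi$ and $\phi'$ pull its class back to the same class on $X$.
\end{proof}

\subsection{Unitary bundles and the hyperfinite factor}
For unitary holonomy there is a different argument, which uses tensor powers and needs no crossed product.

\begin{prop}\label{hyp}
A unitary flat bundle $E_\alpha$ of rank $n$ on $M$ is concordant to $\C^n$ over $\cR$, and hence over every ${\rm II}_1$-factor.
\end{prop}

\begin{proof}
Put $\mathcal K=[M,K_0(\cR)\times\Cl\GL(\cR)^+]$. A representation of $\Gamma$ on a finitely generated projective $\cR$-module has a class in $\mathcal K$, additive under direct sums. Fix an isomorphism $\cR\vt\cR\simeq\cR$. The product in algebraic $K$-theory \cite{Lo} then gives a biadditive product on $\mathcal K$, compatible with tensor products of representations. Since it comes from a pairing of spectra, it respects the filtration by skeleta. Thus any product of $r>\dim M$ classes which vanish at the base point is zero.

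Regard the real convolution algebra $\ell^1(\N)$ as an algebra of power series in $z$. Let $a=\sum_{k\ge0} a_kz^k\in\ell^1(\N)$ have nonnegative coefficients. For large $\ell$ there is a normal $*$-homomorphism, not necessarily unital,
$$\pi_a:\prod_{k\ge0}M_n(\C)^{\otimes k}\to M_\ell(\cR),\qquad(\Tr\otimes\tau)\big(\pi_a((x_k)_k)\big)=\sum_ka_kn^{-k}\Tr(x_k).$$
By comparison of projections, it is unique up to conjugation by a partial isometry. Let $\Phi(a)\in\mathcal K$ be the class of the representation $\gamma\mapsto\pi_a((\alpha(\gamma)^{\otimes k})_k)$ on $\pi_a(1)\cR^\ell$. Unitarity ensures that the sequence $(\alpha(\gamma)^{\otimes k})_k$ is bounded. The uniqueness of $\pi_a$ gives
$$\Phi(a+a')=\Phi(a)+\Phi(a'),\qquad\Phi(aa')=\Phi(a)\Phi(a').$$
So $\Phi$ extends to an additive and multiplicative map on $\ell^1(\N)$. The value of $\Phi(a)$ at the base point is $a(1)\in\R=K_0(\cR)$.

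Take $r>\dim M$. The binomial series $y=(1-z)^{1/r}$ belongs to $\ell^1(\N)$ and satisfies $y(1)=0$. Since $n-nz=(ny)y^{r-1}$, the class
$$[\C^n\otimes\cR]-[E_\alpha\otimes\cR]=\Phi(n-nz)$$
is a product of $r$ classes which vanish at the base point. It is therefore zero.
\end{proof}

\subsection{The class as a complete invariant}

\begin{theorem}\label{conc}
Let $E,E'$ be flat complex vector bundles of the same rank on $M$. The following are equivalent:
\begin{enumerate}
\item $\im[E]_{APS}=\im[E']_{APS}$;
\item $E$ and $E'$ are concordant over $\bB$;
\item $E$ and $E'$ are concordant over some ${\rm II}_1$-factor.
\end{enumerate}
Every concordance $H$ satisfies
$$[E]_{APS}-[E']_{APS}=[(E,E',w_H)].$$
If $E$ and $E'$ are unitary, they are concordant over every ${\rm II}_1$-factor.
\end{theorem}

\begin{proof}
By Section \ref{Borel}, condition (1) says that the two holonomies induce the same map on $H_c^*(G;\R)$. So (1) implies (2) by Proposition \ref{suff}, and (2) implies (3). The displayed formula follows from Lemmas \ref{APS} and \ref{cs0}. Its right hand side lies in $K^1(M;\R/\Z)$, so (3) implies (1). The last assertion follows from Proposition \ref{hyp}.
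\end{proof}

A triple is zero in relative $K$-theory exactly when its isomorphism is stably homotopic to one defined over $\C$. We deduce:

\begin{cor}
Two flat bundles $E,E'$ of the same rank have the same class in $K^1(M;\C/\Z)$ if and only if there are a stable isomorphism $f$ of the underlying vector bundles and a concordance $H$ over $\bB$ such that $f\otimes1$ is stably homotopic to $w_H$.\hfill$\square$
\end{cor}

\begin{cor}
Let $p\ge1$. The map $K_p^{\rm alg}(\C)\to K_p^{\rm alg}(\bB)$ is zero if $p$ is even. If $p$ is odd, its kernel is the kernel of the Borel regulator $K_p^{\rm alg}(\C)\to\R$.
\end{cor}

\begin{proof}
Represent $x\in K^{\rm alg}_p(\C)$ by a map from the sphere $\mathbb S^p$ to $\Cl G^+$, where $G=\GL_n(\C)$ and $n$ is large. Let $X\to \mathbb S^p$ be the homotopy pull-back of $\Cl G\to\Cl G^+$. Its homotopy fibre is acyclic, so it is a homology isomorphism. Let $\phi:X\to\Cl G$ be the other projection. By (H), the image of $x$ in $K_p^{\rm alg}(\bB)$ is zero if and only if $e\phi$ is null-homotopic.

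The only positive degree cohomology of $X$ is $H^p(X;\R)=\R$. So $\phi^*$ kills all Borel classes when $p$ is even. When $p$ is odd, it does so exactly when the regulator of $x$ vanishes. In these cases $e\phi$ is null-homotopic by Proposition \ref{suff}. Conversely, if $e\phi$ is null-homotopic, Theorem \ref{conc} shows that the Borel classes vanish on every finite connected subcomplex of $X$. As the coefficients are real, they vanish on $X$.
\end{proof}

\end{document}
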